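\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[An elementary proof of kinetic heat kernel estimates]
{An elementary proof of heat kernel estimates for kinetic SDEs with unbounded and Kato class drifts}
\author{Claude}
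\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ren and Zhang on weak well-posedness and two-sided Gaussian estimates for kinetic SDEs whose diffusion coefficient is H\"older continuous and whose drift is the sum of a Lipschitz part and a part in Kato's class. The whole parametrix series can be summed, because the loss in the Gaussian exponent does not grow with the number of convolutions. No Schauder theory, earlier heat kernel estimate or stochastic control is used, and two hypotheses of the original theorem turn out to be unnecessary. The Kato integrals are centred on the flow of the regular drift, as the original argument also requires. An example shows that the theorem is false with the fixed centre printed in the original definition.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the transition density of the kinetic SDE
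\begin{equation}\label{sde}
\left\{
\begin{aligned}
\dif X^1_t&=b(t,X_t)\dif t+\sqrt2\,\sigma(t,X_t)\dif W_t,\\
\dif X^2_t&=X^1_t\dif t.
\end{aligned}
\right.
\end{equation}
Here $X=(X^1,X^2)$ takes values in $\R^{2d}$, $W$ is a Brownian motion in $\R^d$, and $b$ and $\sigma$ are Borel functions on $\R_+\times\R^{2d}$ with values in $\R^d$ and $\R^{d\times d}$. With $x=(x_1,x_2)$ and $a:=\sigma\sigma^*$, the generator is
\[
\sL_t:=\tr\big(a(t,x)\nabla^2_{x_1}\big)+x_1\cdot\nabla_{x_2}+b(t,x)\cdot\nabla_{x_1}.
\]

For H\"older continuous, uniformly elliptic $\sigma$, Chaudru de Raynal and Menozzi \cite{CM22} proved weak well-posedness of \eqref{sde} with drifts in subcritical Lebesgue spaces. Ren and Zhang \cite{RZ25} passed to drifts in a Kato class, which allows singular particle systems with any number of particles. For additive noise, Jabir, Kinzebulatov and Yue \cite{JKY26} have since obtained existence and conditional uniqueness for drifts that are small in a critical Morrey class.

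The study of the density begins with Kolmogorov \cite{Kol34}, who computed it for $b=0$ and constant $\sigma$. Konakov, Menozzi and Molchanov \cite{KMM10} treated bounded Lipschitz coefficients. Two-sided estimates for unbounded Lipschitz drifts are due to Delarue and Menozzi \cite{DM10}, and were extended to rougher coefficients in \cite{CMPZ23}. The estimates of \cite{CMPZ23} are the starting point both of \cite{RZ25}, for Kato class drifts, and of Menozzi and Pagliarani \cite{MP26}, for distributional drifts. In \cite{DM10,CMPZ23,RZ25} the Gaussian exponent deteriorates at each convolution. The perturbation series is therefore truncated, and the remainder is estimated by stochastic control. Our aim is to prove the main theorem of \cite{RZ25} by summing the series instead.

We use the following notion of solution.

\begin{definition}\label{weak}
A weak solution of \eqref{sde} starting from $(s,x)$ is a continuous adapted process $(X_t)_{t\ge s}$ on a filtered probability space, together with a Brownian motion $W$ of that filtration, such that almost surely $X_s=x$, $\int_s^t|b(r,X_r)|\dif r<\infty$ for all $t>s$, and \eqref{sde} holds in integral form.
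\end{definition}

Write $b=b_0+b_1$, where $b_0$ is Lipschitz in $x$. Functions of time are extended by zero to $t<0$. Let $\theta_{t,s}$ be the flow, forward and backward in time, of $B_0(t,x):=(b_0(t,x),x_1)$:
\[
\partial_t\theta_{t,s}(x)=B_0(t,\theta_{t,s}(x)),\qquad \theta_{s,s}(x)=x.
\]
For $r,\lambda>0$ and $\beta\ge0$ put
\[
\T_rx:=(r^{-1/2}x_1,r^{-3/2}x_2),\qquad
\eta^{(\beta)}_\lambda(r,x):=r^{-\beta/2-2d}\e^{-\lambda|\T_rx|^2},
\]
and define the Kato functional
\begin{equation}\label{kato}
K^{(\beta)}_\lambda(f;\delta):=\sup_{t\ge0,\,x\in\R^{2d}}\sum_{\pm}
\int_0^\delta\!\!\int_{\R^{2d}}\eta^{(\beta)}_\lambda(r,y)\,
\big|f\big(t\pm r,\theta_{t\pm r,t}(x)+y\big)\big|\,\dif y\,\dif r .
\end{equation}
Our assumptions are as follows.

\begin{itemize}
\item[\bf(H)] There are $\kappa_0\ge1$, $\kappa_1>0$ and $\gamma_0\in(0,1)$ such that for $t\ge0$, $x,y\in\R^{2d}$ and $\xi\in\R^d$,
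\begin{gather*}
\kappa_0^{-1}|\xi|^2\le|\sigma(t,x)\xi|^2\le\kappa_0|\xi|^2,\\
|\sigma(t,x)-\sigma(t,y)|\le\kappa_0\big(|x_1-y_1|^{\gamma_0}+|x_2-y_2|^{\gamma_0/3}\big).
\end{gather*}
The function $b_0(t,\cdot)$ is $C^1$, with $|b_0(t,0)|\le\kappa_0$ and $\|\nabla b_0(t,\cdot)\|_\infty\le\kappa_1$. The function $b_1$ is in Kato's class, that is,
\[
\lim_{\delta\downarrow0}K^{(1)}_\lambda(b_1;\delta)=0\quad\text{for every }\lambda>0.
\]
\end{itemize}

For $T>0$ let $\Theta:=(T,d,\gamma_0,\kappa_0,\kappa_1)$ and
\begin{gather*}
\D_T:=\{(s,x;t,y):0\le s<t\le T,\ x,y\in\R^{2d}\},\\
\rho(s,x;t,y):=|\T_{t-s}(\theta_{t,s}(x)-y)|.
\end{gather*}

\begin{theorem}\label{main}
Assume {\bf(H)}. For every $s\ge0$ and $x\in\R^{2d}$, SDE \eqref{sde} has a weak solution starting from $(s,x)$, and its law is unique. For $t>s$, $X_t$ has a density $p(s,x;t,\cdot)$. For every $T>0$ we have on $\D_T$
\begin{equation}\label{twosided}
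C_0(t-s)^{-2d}\e^{-\lambda_0\rho(s,x;t,y)^2}\le p(s,x;t,y)\le C_1(t-s)^{-2d}\e^{-\lambda_1\rho(s,x;t,y)^2}.
\end{equation}
The constants $\lambda_0,\lambda_1>0$ depend only on $\Theta$. The constants $C_0,C_1>0$ depend only on $\Theta$ and on the function $K^{(1)}_\lambda(b_1;\cdot)$ for one $\lambda=\lambda(\Theta)$.
\end{theorem}

\begin{remark}[A necessary correction]\label{correction}
Theorem \ref{main} is \cite[Theorem 1.4]{RZ25} with one correction. (References to \cite{RZ25} are to its arXiv version.) The Kato functional printed in \cite[(2.4)]{RZ25} has the fixed centre $x$ where \eqref{kato} has $\theta_{t\pm r,t}(x)$. Read literally in that way, the theorem is false: in Proposition \ref{counter} all its hypotheses hold, but uniqueness and the upper bound both fail.

The integrals that actually arise in the proofs of \cite[Lemmas 2.9 and 3.2]{RZ25} are those in \eqref{kato}. The moving centre is replaced there by a supremum over centres, which is legitimate when the supremum stands inside the time integral. That placement of the supremum is the definition later used by Hao, Zhang and Zhao \cite{HZZ26}. Assumption {\bf(H)} covers that class, as well as the mixed Lebesgue drifts and the particle systems of \cite{RZ25}. It also covers every time-independent $b_1$ that satisfies the printed hypotheses of the heat kernel estimate. See Proposition \ref{classes}.
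\end{remark}

\begin{remark}[Two hypotheses removed]
In \cite{RZ25} uniqueness is proved among solutions whose marginals are absolutely continuous at almost every time, and \cite[Remark 1.2]{RZ25} asks whether this property is automatic. By Theorem \ref{main}, it is. Moreover, \eqref{twosided} is obtained there under the additional assumption that $K^{(1)}_\lambda(|b_1|^\gamma;1)<\infty$ for some $\gamma>1$ and all $\lambda$. We do not need this assumption. When it holds, H\"older's inequality gives
\begin{equation}\label{holder}
K^{(1)}_\lambda(b_1;\delta)\le C_{d,\lambda}\,K^{(1)}_\lambda(|b_1|^\gamma;1)^{1/\gamma}\,\delta^{(\gamma-1)/(2\gamma)},\qquad\delta\le1,
\end{equation}
so that $C_0$ and $C_1$ have the dependence stated in \cite{RZ25}.
\end{remark}

The plan of the paper is the following. Section \ref{s2} contains the main estimate, Lemma \ref{key}, which bounds an $n$-fold convolution by a Gaussian whose exponent is independent of $n$. Its proof cuts the convolution at the longest time interval. This is a many-factor form of the splitting at the midpoint that is familiar from Q.~S.~Zhang \cite{Zh97} and \cite[Lemma 2.9]{RZ25}. For Schr\"odinger perturbations, a different way to avoid repeated losses in the exponent was given by Bogdan and Szczypkowski \cite{BS14}.

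In Section \ref{s3} we sum the parametrix series. We start from the Gaussian kernel frozen along the backward flow, as in \cite{DM10}, and add the singular drift in a second step, as in \cite{RZ25}.

In Section \ref{s4} we show that the sum is the density of every weak solution, and deduce well-posedness. The idea of testing a solution against the frozen kernel is due to Bass and Perkins \cite{BP09}, and to Menozzi \cite{Me11} in the degenerate case. The stopping and absorption step follows \cite[Lemma 4.1]{RZ25}.

Section \ref{s5} proves \eqref{twosided}. The lower bound is the classical chaining argument, as in \cite{DM10,CMPZ23}, along an explicit curve. Section \ref{s6} justifies Remark \ref{correction} and is not needed for Theorem \ref{main}.

Throughout, $T$ is fixed. Unless otherwise indicated, $C$ and $c$ denote positive constants that depend only on $\Theta$ and may change from line to line. Space integrals without a domain are over $\R^{2d}$.

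\section{Preliminaries}\label{s2}

Put $L:=\exp(1+\kappa_1T(1+T))$ and $\kappa:=1/(2L^2)$. We first record two properties of the flow.

\begin{lemma}\label{flow}
{\rm(i)} Let $0<h\le T$ and $r,r'\in[0,T]$ with $|r-r'|\le h$. If an absolutely continuous curve $\phi$ satisfies $\dot\phi=B_0(\cdot,\phi)+(v,0)$ between $r$ and $r'$, then for all $z$,
\begin{equation}\label{gronwall}
|\T_h(\phi_{r'}-\theta_{r',r}(z))|\le L\big(|\T_h(\phi_r-z)|+h^{1/2}\|v\|_\infty\big).
\end{equation}
In particular, $\theta_{r',r}$ is $L$-Lipschitz for the norm $|\T_h\cdot|$, and on $\D_T$,
\begin{equation}\label{backward}
L^{-1}\rho(s,x;t,y)\le|\T_{t-s}(x-\theta_{s,t}(y))|\le L\rho(s,x;t,y).
\end{equation}

{\rm(ii)} For any $n\ge1$ and any points $\zeta_i=(t_i,z_i)$ with $0\le t_0<\dots<t_n\le T$,
\begin{equation}\label{chain}
\rho(\zeta_0;\zeta_n)^2\le L^2\sum_{i=1}^n\rho(\zeta_{i-1};\zeta_i)^2 .
\end{equation}
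\end{lemma}

\begin{proof}
(i) For the norm $|\T_h\cdot|$, the field $B_0(t,\cdot)$ has Lipschitz constant at most $\kappa_1(1+h)+h^{-1}$, and $|\T_h(v,0)|=h^{-1/2}|v|$. Gronwall's inequality gives \eqref{gronwall}. The case $v=0$ is the Lipschitz property, and applying it to $\theta_{t,s}$ and $\theta_{s,t}$ gives \eqref{backward}.

(ii) Let $h=t_n-t_0$ and $h_i=t_i-t_{i-1}$. By the flow property,
\[
\theta_{t_n,t_0}(z_0)-z_n=\sum_{i=1}^n\Big[\theta_{t_n,t_i}\big(\theta_{t_i,t_{i-1}}(z_{i-1})\big)-\theta_{t_n,t_i}(z_i)\Big].
\]
Since $|\T_hw|\le(h_i/h)^{1/2}|\T_{h_i}w|$, part (i) yields
\[
\rho(\zeta_0;\zeta_n)\le L\sum_{i=1}^n(h_i/h)^{1/2}\rho(\zeta_{i-1};\zeta_i).
\]
Now use the Cauchy--Schwarz inequality and $\sum_ih_i=h$.
\end{proof}

A kernel is a Borel function on $\D_T$, extended by zero to $s\ge t$. For kernels $k,k'$ and a function $V$ we write
\begin{gather*}
(k\otimes k')(s,x;t,y):=\int_s^t\!\!\int k(s,x;r,z)k'(r,z;t,y)\,\dif z\,\dif r,\\
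(Vk)(s,x;t,y):=V(s,x)k(s,x;t,y),
\end{gather*}
with the convention $k\otimes (k')^{\otimes0}=k$. Our majorants are
\[
g^{(\beta)}_\lambda(s,x;t,y):=(t-s)^{-\beta/2-2d}\e^{-\lambda\rho(s,x;t,y)^2}.
\]
For $V\ge0$, definition \eqref{kato} and \eqref{backward} give
\begin{align}
\int_s^t\!\!\int g^{(\beta)}_\lambda(s,x;r,z)V(r,z)\,\dif z\,\dif r&\le K^{(\beta)}_{\lambda}(V;t-s),\label{fw}\\
\int_s^t\!\!\int V(r,z)g^{(\beta)}_\lambda(r,z;t,y)\,\dif z\,\dif r&\le K^{(\beta)}_{\lambda/L^2}(V;t-s).\label{bw}
\end{align}
Note that $K^{(\beta)}_\lambda(V;\delta)$ increases in $\delta$ and decreases in $\lambda$. Note also that $b_1$ is locally integrable under {\bf(H)}, because $\eta^{(1)}_\lambda$ is bounded below on compact subsets of $(0,\infty)\times\R^{2d}$.

The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Let $0\le\alpha\le\beta\le2$, $\lambda>0$ and $V\ge0$. For every $n\ge1$ we have on $\D_T$
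\[
g^{(\alpha)}_\lambda\otimes\big(Vg^{(\beta)}_\lambda\big)^{\otimes n}
\le(n+1)^{2d+2}\,K^{(\beta)}_{\kappa\lambda}(V;t-s)^n\,g^{(\alpha)}_{\kappa\lambda}.
\]
\end{lemma}

\begin{proof}
For $r\le t$ we have $g^{(\alpha)}_\lambda(s,x;r,z)\le(t-s)^{(\beta-\alpha)/2}g^{(\beta)}_\lambda(s,x;r,z)$, with equality at $r=t$. So we may assume $\alpha=\beta$.

Let $\zeta_0=(s,x)$ and $\zeta_{n+1}=(t,y)$. The left side is an integral over $\zeta_i=(t_i,z_i)$, $1\le i\le n$, with $s<t_1<\dots<t_n<t$. Applying \eqref{chain} to half of each exponent, we bound the integrand by
\[
\e^{-\kappa\lambda\rho(s,x;t,y)^2}\prod_{i=1}^{n+1}g^{(\beta)}_{\lambda/2}(\zeta_{i-1};\zeta_i)\prod_{i=1}^nV(\zeta_i).
\]
The domain of integration is covered by the $n+1$ sets
\[
\{t_k-t_{k-1}\ge(t-s)/(n+1)\},\qquad 1\le k\le n+1.
\]
On the $k$-th set,
\[
g^{(\beta)}_{\lambda/2}(\zeta_{k-1};\zeta_k)\le(n+1)^{2d+1}(t-s)^{-\beta/2-2d}.
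\]
Once this factor is removed, nothing in the integrand links $\zeta_{k-1}$ to $\zeta_k$. Integrate in the order $\zeta_{k-1},\zeta_{k-2},\dots,\zeta_1$ by \eqref{fw}, and in the order $\zeta_k,\zeta_{k+1},\dots,\zeta_n$ by \eqref{bw}. Each of these $n$ integrations contributes at most $K^{(\beta)}_{\kappa\lambda}(V;t-s)$. Summing over $k$ proves the lemma.
\end{proof}

\section{The parametrix series for drifts in Kato's class}\label{s3}

Let $G_Q$ be the density of the centred normal law on $\R^{2d}$ with covariance $Q$. Given $(s,x;t,y)\in\D_T$, put $h:=t-s$ and $\xi_r:=\theta_{r,t}(y)$, and define
\begin{equation}\label{Z}
\begin{gathered}
Z(s,x;t,y):=h^{-2d}\,G_{Q_{s,t}(y)}\big(\T_h(x-\xi_s)\big),\\
Q_{s,t}(y):=2\int_0^1\begin{pmatrix}a_u&-ua_u\\-ua_u&u^2a_u\end{pmatrix}\dif u,
\qquad a_u:=a(s+uh,\xi_{s+uh}).
\end{gathered}
\end{equation}
The quadratic form of $Q_{s,t}(y)$ at $k=(k_1,k_2)$ is comparable to $\int_0^1|k_1-uk_2|^2\dif u$. Hence
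\begin{equation}\label{Q}
c\,\mathbb I\le Q_{s,t}(y)\le C\,\mathbb I .
\end{equation}
Both $\xi_s$ and $Q_{s,t}(y)$ are locally Lipschitz in $s\in[0,t)$.

The Fourier transform of $Z$ in the variable $x-\xi_s$ is
\[
U(s,k)=\exp\Big(-\int_s^t\big|\sigma^*(r,\xi_r)(k_1-(r-s)k_2)\big|^2\dif r\Big),
\]
and $(\partial_s-k_2\cdot\nabla_{k_1})U=|\sigma^*(s,\xi_s)k_1|^2U$ for almost every $s$. Since $\dot\xi_s=B_0(s,\xi_s)$, this means that $Z$ solves the frozen equation
\[
\partial_sZ+\tr\big(a(s,\xi_s)\nabla^2_{x_1}Z\big)+x_1\cdot\nabla_{x_2}Z+b_0(s,\xi_s)\cdot\nabla_{x_1}Z=0 .
\]
Thus, for fixed $(t,y)$, almost every $s<t$ and all $x$,
\begin{equation}\label{LZ}
(\partial_s+\sL_s)Z=H+b_1\cdot\nabla_{x_1}Z,
\end{equation}
where
\[
H:=\tr\big([a(s,x)-a(s,\xi_s)]\nabla^2_{x_1}Z\big)+[b_0(s,x)-b_0(s,\xi_s)]\cdot\nabla_{x_1}Z .
\]

\begin{lemma}\label{frozen}
There are $\lambda_*,\Lambda>0$, depending only on $\Theta$, such that on $\D_T$
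\begin{equation}\label{Zbounds}
c\,g^{(0)}_{\Lambda}\le Z\le Cg^{(0)}_{\lambda_*},\qquad
|\nabla_{x_1}Z|\le Cg^{(1)}_{\lambda_*},\qquad
|H|\le Cg^{(2-\gamma_0)}_{\lambda_*}.
\end{equation}
Moreover, for $f\in C_b(\R^{2d})$, $t\in(0,T]$ and $x_0\in\R^{2d}$,
\begin{equation}\label{dirac}
\lim_{s\uparrow t,\ x\to x_0}\int Z(s,x;t,y)f(y)\,\dif y=f(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $w:=\T_h(x-\xi_s)$. By \eqref{Q}, we have $Z\ge ch^{-2d}\e^{-C|w|^2}$ and $|\nabla^j_{x_1}Z|\le Ch^{-2d-j/2}\e^{-c|w|^2}$ for $j=0,1,2$. By {\bf(H)},
\[
|a(s,x)-a(s,\xi_s)|\le Ch^{\gamma_0/2}(1+|w|),\qquad|b_0(s,x)-b_0(s,\xi_s)|\le Ch^{1/2}|w|.
\]
Since $|w|$ is comparable to $\rho$ by \eqref{backward}, this proves \eqref{Zbounds}.

The substitution $y=\theta_{t,s}(x-\T_h^{-1}w)$ turns the integral in \eqref{dirac} into
\[
\int G_{Q_{s,t}(y)}(w)f(y)J\,\dif w,
\]
where $J$ is the Jacobian determinant of $\theta_{t,s}$. Liouville's formula gives $|\log J|\le d\kappa_1h$. Let $Q^0_s$ be the matrix in \eqref{Z} with $\xi$ replaced by the constant $x_0$. It does not depend on $w$ and satisfies \eqref{Q}. For fixed $w$, we have $\sup_{r\in[s,t]}|\theta_{r,t}(y)-x_0|\to0$, and therefore $Q_{s,t}(y)-Q^0_s\to0$. Consequently
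\[
G_{Q_{s,t}(y)}(w)f(y)J-G_{Q^0_s}(w)f(x_0)\to0,
\]
and this difference is bounded by $C\|f\|_\infty\e^{-c|w|^2}$. As $\int G_{Q^0_s}=1$, dominated convergence gives \eqref{dirac}.
\end{proof}

We correct first for $H$ and then for $b_1$. Define
\begin{equation}\label{series}
\begin{gathered}
p_0:=\sum_{n\ge0}Z\otimes H^{\otimes n},\qquad
q:=\sum_{n\ge0}(\nabla_{x_1}Z)\otimes H^{\otimes n},\\
\Gamma:=\sum_{n\ge0}p_0\otimes(b_1\cdot q)^{\otimes n}.
\end{gathered}
\end{equation}
Only the size of these kernels matters below, and we never differentiate them. From now until the end of Section \ref{s5},
\[
\lambda:=\kappa^2\lambda_*,\qquad \omega(r):=r^{\gamma_0/2}+K^{(1)}_\lambda(b_1;r).
\]
The function $\omega$ is increasing, and $\omega(0+)=0$ by {\bf(H)}.

\begin{proposition}\label{sum}
There is $\eps_0=\eps_0(\Theta)\in(0,1)$ with the following property. If $\omega(\delta)\le\eps_0$, then at all points of $\D_T$ with $t-s\le\delta$ the integrals and series in \eqref{series} converge absolutely, and
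\begin{gather}
|\Gamma-Z|\le C\omega(t-s)\,g^{(0)}_\lambda,\label{close}\\
\int_s^t\!\!\int|H|(s,x;r,z)\,\dif z\,\dif r\le\tfrac12,\label{smallH}\\
\int_s^t\!\!\int(|p_0|+|q|)(s,x;r,z)\,(1+|b_1(r,z)|)\,\dif z\,\dif r\le\tfrac12.\label{smallq}
\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} with $V=1$, $\beta=2-\gamma_0$ and $\alpha=j\in\{0,1\}$. Since $K^{(2-\gamma_0)}_{\kappa\lambda_*}(1;r)\le Cr^{\gamma_0/2}$, we get from \eqref{Zbounds}
\[
|\nabla^j_{x_1}Z|\otimes|H|^{\otimes n}\le C(n+1)^{2d+2}\big(C(t-s)^{\gamma_0/2}\big)^n g^{(j)}_{\kappa\lambda_*}.
\]
For small $\eps_0$, summation gives
\begin{equation}\label{p0}
|p_0-Z|\le C(t-s)^{\gamma_0/2}g^{(0)}_{\kappa\lambda_*},\qquad
|p_0|\le Cg^{(0)}_{\kappa\lambda_*},\qquad
|q|\le Cg^{(1)}_{\kappa\lambda_*}.
\end{equation}
Now apply Lemma \ref{key} with $V=|b_1|$, $\beta=1$ and $\alpha=0$:
\[
|p_0|\otimes(|b_1||q|)^{\otimes n}\le C(n+1)^{2d+2}\big(CK^{(1)}_\lambda(b_1;t-s)\big)^n g^{(0)}_{\lambda}.
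\]
For small $\eps_0$, summation over $n\ge1$ and \eqref{p0} give \eqref{close}. By \eqref{Zbounds}, \eqref{p0} and \eqref{fw}, the integrals in \eqref{smallH} and \eqref{smallq} are at most $C\omega(\delta)$. It remains to decrease $\eps_0$ once more.
\end{proof}

We fix $\delta>0$ with $\omega(\delta)\le\eps_0$.

\section{Weak well-posedness of the SDE}\label{s4}

The first step is to identify the occupation measure of an arbitrary solution.

\begin{proposition}\label{ident}
Let $X$ be a weak solution starting from $(s,x)$, where $s<T$, and let $S:=(s+\delta)\wedge T$. For every bounded Borel function $f$,
\[
\E\int_s^Sf(t,X_t)\,\dif t=\int_s^S\!\!\int\Gamma(s,x;t,y)f(t,y)\,\dif y\,\dif t .
\]
\end{proposition}

\begin{proof}
Let $\Pi:=[s,S]\times\R^{2d}$. For a finite signed or vector measure $\pi$ on $\Pi$ and a kernel $k$, put
\[
(\pi\otimes k)(t,y):=\int_\Pi k(r,z;t,y)\,\pi(\dif r,\dif z),
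\]
with the scalar product if both are vectors. For $k=Z,\nabla_{x_1}Z,H,p_0,q$, this function is in $L^1(\Pi)$ by \eqref{Zbounds} and \eqref{p0}. We identify integrable functions with measures.

\emph{Step 1: an identity between measures.}
Call a stopping time $\tau$ with values in $[s,S]$ admissible if $\E\int_s^\tau|b_1(r,X_r)|\dif r<\infty$. For such $\tau$, let $\mu$ be the measure $f\mapsto\E\int_s^\tau f(r,X_r)\dif r$, and let $\nu$ be the Dirac mass at $(s,x)$ minus the law of $(\tau,X_\tau)$. The measures $\mu$ and $|b_1|\mu$ are finite. We claim that
\begin{equation}\label{duhamel}
\mu=\nu\otimes Z+(b_1\mu)\otimes\nabla_{x_1}Z+\mu\otimes H .
\end{equation}

Fix $(t,y)\in\Pi$ and $0<\eps<t-s$, and let $\tau_\eps:=\tau\wedge(t-\eps)$. On $[s,t-\eps]$, the process $Z(r,X_r;t,y)$ is a smooth function of the semimartingale $(r,Q_{r,t}(y),X_r-\xi_r)$, and $\nabla_{x_1}Z$ is bounded. It\^o's formula and \eqref{LZ} give
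\[
\E Z(\tau_\eps,X_{\tau_\eps};t,y)=Z(s,x;t,y)+\E\int_s^{\tau_\eps}(H+b_1\cdot\nabla_{x_1}Z)(r,X_r;t,y)\,\dif r .
\]
Multiply by $f(t,y)$, where $f\in C_c((s,S)\times\R^{2d})$, integrate in $(t,y)$, and let $\eps\downarrow0$. The quantity $\int Z(\tau_\eps,X_{\tau_\eps};t,y)f(t,y)\dif y$ is bounded by $C\|f\|_\infty$. On $\{\tau\ge t\}$ it tends to $f(t,X_t)$ by \eqref{dirac}. On $\{\tau<t\}$ it eventually equals $\int Z(\tau,X_\tau;t,y)f(t,y)\dif y$. The right side converges by dominated convergence, since $\mu$ and $|b_1|\mu$ are finite. This proves \eqref{duhamel}.

The right side of \eqref{duhamel} is in $L^1(\Pi)$, so $\mu$ has a density $u$. Substitute \eqref{duhamel} repeatedly into its own last term. By \eqref{smallH}, the remainder $u\otimes H^{\otimes n}$ has $L^1$-norm at most $2^{-n}\|u\|_{L^1}$. Hence
\begin{equation}\label{duhamel2}
u=\nu\otimes p_0+u\otimes(b_1\cdot q).
\end{equation}

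\emph{Step 2: removing the stopping time.}
Let $\|v\|_*:=\int_\Pi(1+|b_1|)|v|$. By \eqref{smallq},
\begin{equation}\label{contract}
\|\nu\otimes p_0\|_*\le1,\qquad\|v\otimes(b_1\cdot q)\|_*\le\tfrac12\|v\|_* .
\end{equation}
Admissibility says that $\|u\|_*<\infty$. So \eqref{duhamel2} gives $\|u\|_*\le2$, and in particular
\[
\E\int_s^\tau|b_1(r,X_r)|\,\dif r\le2 .
\]
The stopping times $S\wedge\inf\{t:\int_s^t|b_1(r,X_r)|\dif r\ge N\}$ are admissible, and by Definition \ref{weak} they increase to $S$ as $N\to\infty$. By monotone convergence, $\tau=S$ is itself admissible.

For $\tau=S$ we have $\nu\otimes p_0=p_0(s,x;\cdot)$ on $\Pi$. Iterating \eqref{duhamel2} and using \eqref{contract} for the remainder, we obtain $u=\Gamma(s,x;\cdot)$ almost everywhere.
\end{proof}

Since $X$ has continuous paths, it follows that for every $t\in(s,S]$ and $f\in C_c(\R^{2d})$,
\begin{equation}\label{marginal}
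\E f(X_t)=\lim_{n\to\infty}n\int_{t-1/n}^t\int\Gamma(s,x;r,y)f(y)\,\dif y\,\dif r .
\end{equation}
Thus the law of $X_t$, which we denote by $P_{s,t}(x,\cdot)$, is the same for all weak solutions. Take $f\ge0$ in \eqref{marginal} and use \eqref{Zbounds} and \eqref{close}. For $t-s\le\delta$ this gives
\begin{equation}\label{short}
\big(c\,g^{(0)}_\Lambda-C\omega(t-s)g^{(0)}_\lambda\big)(s,x;t,y)\,\dif y
\le P_{s,t}(x,\dif y)\le Cg^{(0)}_\lambda(s,x;t,y)\,\dif y .
\end{equation}

To deduce well-posedness we use three standard facts.
\begin{enumerate}[(a)]
\item A law on $C([s,T];\R^{2d})$ is that of a weak solution starting from $(s,x)$ if and only if, under it, $X_s=x$ and $\int_s^T|b(r,X_r)|\dif r<\infty$ almost surely, and
\[
M^\varphi_t:=\varphi(X_t)-\int_s^t\sL_r\varphi(X_r)\,\dif r
\]
is a local martingale for each $\varphi\in C_c^\infty(\R^{2d})$ \cite[Section 5.4]{KS91}.
\item If $X$ is a weak solution and $r\in[s,T)$, then the conditional law of $(X_t)_{t\ge r}$ given $(X_t)_{t\le r}$ is almost surely that of a weak solution starting from $(r,X_r)$. This is \cite[Theorem 1.2.10]{SV79}, applied to countably many of the bounded martingales obtained by stopping $M^\varphi_t-M^\varphi_r$ when $\int_r^t|b(u,X_u)|\dif u$ reaches an integer.
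\item An SDE whose coefficients are Borel, continuous in $x$ and of linear growth uniformly in $t$ has a weak solution (Skorokhod's theorem; see \cite{HS12}). By Girsanov's theorem, \eqref{sde} therefore has a weak solution whenever $b_1$ is bounded.
\end{enumerate}

\begin{theorem}\label{wp}
Under {\bf(H)}, for every $(s,x)$ there is a weak solution of \eqref{sde} starting from $(s,x)$. It is unique in law and is a Markov process.
\end{theorem}

\begin{proof}
It suffices to work on $[s,T]$, because uniqueness makes the laws for different $T$ consistent.

({\bf Uniqueness}) Let $s\le r<t\le T$ with $t-r\le\delta$. By (b) and \eqref{marginal}, the conditional law of $X_t$ given the path up to time $r$ is $P_{r,t}(X_r,\cdot)$. By \eqref{marginal}, this is a Borel function of $X_r$ determined by $\Gamma$ alone. Hence all finite-dimensional distributions are determined, and $X$ is Markov.

({\bf Existence}) Let $b^n_1:=b_1\one_{\{|b_1|\le n\}}$. By (c), there is a solution $X^n$ with drift $b_0+b^n_1$. Denote its generator by $\sL^n$. Since $|b_1^n|\le|b_1|$, estimate \eqref{short} holds for its transition probabilities with $\delta$, $\lambda$ and $C$ independent of $n$. Thus, for $0<t-r\le\delta$,
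\[
\E|X^n_t-\theta_{t,r}(X^n_r)|^4\le C(t-r)^2,\qquad|\theta_{t,r}(z)-z|\le C(1+|z|)(t-r),
\]
the second inequality being due to the linear growth of $B_0$. After at most $\lceil T/\delta\rceil$ steps these give $\sup_{n,t}\E|X^n_t|^4<\infty$. They then give $\E|X^n_t-X^n_r|^4\le C'(t-r)^2$ with $C'$ independent of $n$. By Kolmogorov's tightness criterion, a subsequence of $(X^n)$ converges in law to a continuous process $X$.

Let $\bar p(t,y):=Cg^{(0)}_\lambda(s,x;t,y)$ for $t\le s+\delta$, and $\bar p(t,y):=C\delta^{-2d}$ for $t>s+\delta$. By \eqref{short} and the Markov property, the law of $X^n_t$ is at most $\bar p(t,y)\dif y$ for $t>s$. The same then holds for $X_t$. By \eqref{fw} and the local integrability of $b_1$, the function $(1+|b|)\bar p$ is integrable on bounded subsets of $[s,T]\times\R^{2d}$. As the paths of $X$ are bounded, $\int_s^T|b(r,X_r)|\dif r<\infty$ almost surely. Moreover, $\sL^n\varphi\to\sL\varphi$ in $L^1(\bar p\,\dif t\,\dif y)$ for each $\varphi\in C^\infty_c(\R^{2d})$.

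Given $\eps>0$, choose $F\in C_c([s,T]\times\R^{2d})$ with $\|F-\sL\varphi\|_{L^1(\bar p)}\le\eps$. Let $r<t$, and let $\Psi$ be a continuous function of the path up to time $r$ with $|\Psi|\le1$. By the martingale property for $X^n$,
\[
\Big|\E\Big[\Psi(X^n)\Big(\varphi(X^n_t)-\varphi(X^n_r)-\int_r^tF(u,X^n_u)\dif u\Big)\Big]\Big|\le\|F-\sL^n\varphi\|_{L^1(\bar p)}.
\]
The functional on the left is bounded and continuous, so we may pass to the limit along the subsequence. Replacing $F$ by $\sL\varphi$ afterwards gives $|\E[\Psi(X)(M^\varphi_t-M^\varphi_r)]|\le2\eps$. Hence $M^\varphi$ is a martingale, and (a) applies.
\end{proof}

\section{Two-sided bounds for the heat kernel}\label{s5}

Let $0\le s<t\le T$, and let $P_{s,t}(x,\cdot)$ be the law of $X_t$. It is enough to prove \eqref{twosided} as inequalities between measures. The upper bound then provides a density, and after a change on a null set this density satisfies \eqref{twosided} for every $y$.

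For an integer $m\ge T/\delta$, put $h:=(t-s)/m$ and $t_j:=s+jh$. By the Markov property,
\begin{equation}\label{CK}
P_{s,t}=P_{t_0,t_1}P_{t_1,t_2}\cdots P_{t_{m-1},t_m},
\end{equation}
and \eqref{short} applies to each factor.

\subsection{The upper bound}
Take $m=\lceil T/\delta\rceil$, and write $\zeta_j=(t_j,z_j)$ with $z_0=x$ and $z_m=y$. By \eqref{CK}, \eqref{short} and \eqref{chain}, the measure $P_{s,t}(x,\cdot)$ has a density bounded by
\[
C^m\e^{-\kappa\lambda\rho(s,x;t,y)^2}\int\!\cdots\!\int\prod_{j=1}^mg^{(0)}_{\lambda/2}(\zeta_{j-1};\zeta_j)\,\dif z_1\cdots\dif z_{m-1}.
\]
Bound the last factor by $h^{-2d}=m^{2d}(t-s)^{-2d}$, and integrate in the order $z_{m-1},\dots,z_1$. Each integration gives $(2\pi/\lambda)^d$. This proves the upper bound with $\lambda_1=\kappa\lambda$.

\subsection{The lower bound}
Fix $y_0\in\R^{2d}$. Put $\ell:=t-s$ and $w:=\T_\ell(y_0-\theta_{t,s}(x))$, so that $|w|=\rho(s,x;t,y_0)$. We join $x$ to $y_0$ by the curve $\phi_r:=\theta_{r,s}(x)+(\dot\psi_r,\psi_r)$, where
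\[
\psi_{s+u\ell}:=\ell^{3/2}\big[(u^3-u^2)w_1+(3u^2-2u^3)w_2\big],\qquad u\in[0,1].
\]
Then $\phi_s=x$, $\phi_t=y_0$ and $\dot\phi=B_0(\cdot,\phi)+(v,0)$, with
\[
|v|\le|\ddot\psi|+\kappa_1(|\dot\psi|+|\psi|)\le c_1|w|\ell^{-1/2}.
\]
Here and below, $c_1,\dots,c_4$ depend only on $\Theta$.

Suppose that $m\ge|w|^2$, so that $h^{1/2}\|v\|_\infty\le c_1$. Let
\[
D_j:=\{z:|\T_h(z-\phi_{t_j})|<1\},\qquad 0\le j\le m.
\]
Each $D_j$ has volume $c_2h^{2d}$. For $z\in D_{j-1}$ and $z'\in D_j$, estimate \eqref{gronwall} gives
\[
\rho(t_{j-1},z;t_j,z')\le L(1+c_1)+1=:R .
\]
With $c$ and $C$ from \eqref{short}, let $c_3:=\frac c2\e^{-\Lambda R^2}$, and choose $\delta_1\in(0,\delta]$ with $C\omega(\delta_1)\le c_3$. Now take $m:=\lceil|w|^2+T/\delta_1\rceil$. Then $h\le\delta_1$, and \eqref{short} yields
\[
P_{t_{j-1},t_j}(z,\dif z')\ge c_3h^{-2d}\one_{D_j}(z')\,\dif z',\qquad z\in D_{j-1}.
\]
Since $x\in D_0$, it follows from \eqref{CK} that on $D_m$,
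\[
P_{s,t}(x,\dif y)\ge c_3h^{-2d}(c_2c_3)^{m-1}\dif y\ge c_3\ell^{-2d}\e^{-c_4(m-1)}\dif y,
\]
where $c_4:=1+|\log(c_2c_3)|$. For $y\in D_m$ we have $|w|\le\rho(s,x;t,y)+1$, and hence
\[
m-1\le2\rho(s,x;t,y)^2+2+T/\delta_1 .
\]
So the lower bound holds on the neighbourhood $D_m$ of $y_0$, with
\[
\lambda_0=2c_4,\qquad C_0=c_3\e^{-c_4(2+T/\delta_1)}.
\]
These constants do not depend on $y_0$, and countably many such neighbourhoods cover $\R^{2d}$. Together with Theorem \ref{wp}, this proves Theorem \ref{main}.\qed

\section{The centre in the definition of Kato's class}\label{s6}

We compare $K^{(1)}_\lambda$ with two functionals that do not involve the flow. For $\lambda,\delta>0$ let
\begin{align*}
\underline K_\lambda(f;\delta)&:=\sup_{t\ge0}\,\sup_{x}\sum_\pm\int_0^\delta\!\!\int\eta^{(1)}_\lambda(r,y)|f(t\pm r,x+y)|\,\dif y\,\dif r,\\
\overline K_\lambda(f;\delta)&:=\sup_{t\ge0}\sum_\pm\int_0^\delta\sup_x\int\eta^{(1)}_\lambda(r,y)|f(t\pm r,x+y)|\,\dif y\,\dif r .
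\end{align*}
Up to constant factors and an equivalent choice of Gaussian, $\underline K$ is the functional printed in \cite{RZ25} and quoted in \cite{RYZ26}, and $\overline K$ is that of \cite{HZZ26}. Inequality \eqref{holder} holds for both.

\begin{proposition}\label{classes}
In each of the following cases, $b_1$ satisfies the Kato condition in {\bf(H)}, whatever $b_0$ is.
\begin{enumerate}[\rm(i)]
\item $\overline K_\lambda(b_1;\delta)\to0$ as $\delta\downarrow0$, for all $\lambda>0$.
\item $b_1$ lies in the mixed Lebesgue space with exponent $q_0$ in time and exponents $q_1,\dots,q_{2d}$ in the space coordinates, where
\[
\frac2{q_0}+\vartheta<1,\qquad \vartheta:=\sum_{i\le d}\frac1{q_i}+\sum_{i>d}\frac3{q_i}.
\]
\item $|b_1(t,x)|\le C\sum_{i\ne j}|x_2^i-x_2^j|^{1-\alpha}$ with $1<\alpha<\frac43$, where $x_2=(x_2^1,\dots,x_2^N)$ lists the positions of $N$ particles.
\item $b_1$ does not depend on $t\ge0$, and $\underline K_\lambda(|b_1|^\gamma;1)<\infty$ for some $\gamma>1$ and all $\lambda>0$.
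\end{enumerate}
\end{proposition}

\begin{proof}
Case (i) follows from $K^{(1)}_\lambda\le\overline K_\lambda$. We reduce the other cases to (i) by estimating
\[
A(r,t):=\sup_x\int\eta^{(1)}_\lambda(r,y)|b_1(t,x+y)|\,\dif y .
\]
In this proof $C$ may depend on $\lambda$ and on the data of the case.

In case (ii), H\"older's inequality in space gives $A(r,t)\le Cr^{-(1+\vartheta)/2}\|b_1(t,\cdot)\|$, with the mixed norm on the right. H\"older's inequality in time then gives (i).

In case (iii), scaling gives $A(r,t)\le Cr^{-1/2-3(\alpha-1)/2}$, which is integrable at $0$.

In case (iv), let $r\le\frac12$. For $r'\in[r,2r]$ we have $\eta^{(1)}_\lambda(r,\cdot)\le C\eta^{(1)}_\lambda(r',\cdot)$. Averaging over $r'$ gives
\[
\int\eta^{(1)}_\lambda(r,y)|b_1(x+y)|^\gamma\dif y\le Cr^{-1}\underline K_\lambda(|b_1|^\gamma;1).
\]
Since $\int\eta^{(1)}_\lambda(r,y)\dif y=Cr^{-1/2}$, H\"older's inequality yields $A(r,t)\le Cr^{-(1+1/\gamma)/2}$, which is again integrable at $0$.
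\end{proof}

For time-dependent drifts, a condition on $\underline K$ is not enough. A singularity that travels with the particle is seen only briefly from any fixed point. The following example exploits this. Like the examples in \cite{CM22}, it is of Peano type.

\begin{proposition}\label{counter}
Let $d=1$, $\sigma=1$, $b_0=0$ and
\[
b_1(t,x):=t^{-3/5}\sgn(x_2-t)\,\one_{\{0<t\le1,\ |x_2-t|\le2t^{7/5}\}} .
\]
For all $\lambda>0$ we have $\underline K_\lambda(|b_1|^{10/9};1)<\infty$ and $\lim_{\delta\downarrow0}\underline K_\lambda(b_1;\delta)=0$. Nevertheless, \eqref{sde} has two weak solutions with $X_0=(1,0)$ whose laws are different. Both have absolutely continuous marginals at all $t>0$, and neither satisfies the upper bound in \eqref{twosided}. A shift in time gives such an example for any starting time $s>0$.
\end{proposition}

\begin{proof}
({\bf The Kato condition}) Let $f:=|b_1|^{10/9}$. It depends only on $(t,x_2)$ and is at most $t^{-2/3}$ on its support. After the substitution $w=\T_ry$, it suffices to show that
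\[
J:=\int_0^1r^{-1/2}f(t\pm r,x_2+r^{3/2}w_2)\,\dif r\le C(1+|w_2|)
\]
uniformly in $t,x_2\in\R$. The assertion about $b_1$ then follows from \eqref{holder}.

Let $r_0:=(3|w_2|)^{-2}$. The range $r\ge r_0$ contributes at most $3|w_2|\int_0^1u^{-2/3}\dif u=9|w_2|$ to $J$. On $(0,r_0)$, the function $F(r):=x_2+r^{3/2}w_2-(t\pm r)$ is monotone, with $|F'|\ge\frac12$. For $k\ge0$, let $E_k$ be the set of $r\in(0,r_0\wedge1)$ at which $2^{-k-1}<t\pm r\le2^{-k}$ and the integrand is nonzero. On $E_k$ we have $|F|\le2\cdot2^{-7k/5}$, so $|E_k|\le8\cdot2^{-7k/5}$. Since $\int_Er^{-1/2}\dif r\le2|E|^{1/2}$ for every Borel set $E\subset\R_+$, the range $r<r_0$ contributes at most
\[
C\sum_{k\ge0}2^{2k/3}\,2^{-7k/10}<\infty .
\]

({\bf Two solutions}) Let $\widetilde W$ be a Brownian motion and $\epsilon\in\{-1,1\}$. For $t\in[0,1]$ put
\begin{align*}
X^1_t&:=1+\tfrac52\epsilon t^{2/5}+\sqrt2\,\widetilde W_t,\\
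X^2_t&:=\int_0^tX^1_r\,\dif r=t+\tfrac{25}{14}\epsilon t^{7/5}+\sqrt2\int_0^t\widetilde W_r\,\dif r .
\end{align*}
Since $\widetilde W_t=o(t^{2/5})$ as $t\downarrow0$, the stopping time
\[
\tau:=1\wedge\inf\{t>0:\sqrt2|\widetilde W_t|>t^{2/5}/5\}
\]
is almost surely positive. For $0<t\le\tau$ we have $\frac{23}{14}t^{7/5}\le\epsilon(X^2_t-t)\le\frac{27}{14}t^{7/5}$, so that $b_1(t,X_t)=\epsilon t^{-3/5}$. Therefore
\[
v_t:=\big(b_1(t,X_t)-\epsilon t^{-3/5}\big)/\sqrt2
\]
vanishes on $(0,\tau]$ and is bounded by $\sqrt2\,\tau^{-3/5}$ afterwards. Conditioning on the past at time $\tau$ shows that $\exp\big(\int_0^1v\,\dif\widetilde W-\frac12\int_0^1v^2\dif t\big)$ has mean one.

Under the equivalent probability with this density, $W:=\widetilde W-\int_0^\cdot v\,\dif t$ is a Brownian motion, and $(X,W)$ solves \eqref{sde} on $[0,1]$. After time $1$ we continue with zero drift. By equivalence, the law of $X_t$ is absolutely continuous for each $t>0$, and almost surely
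\[
\lim_{t\downarrow0}t^{-2/5}(X^1_t-1)=\tfrac52\epsilon .
\]
The two signs thus give different laws. For either sign, $t^{-1/2}|X^1_t-1|\to\infty$, whereas the upper bound in \eqref{twosided} would make these random variables tight.
\end{proof}

\begin{remark}
Propositions \ref{classes} and \ref{counter} do not decide whether well-posedness holds for every time-independent $b_1$ that satisfies only $\underline K_\lambda(b_1;\delta)\to0$. We make no claim about that case.
\end{remark}

\end{document}
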